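# The exact dimension of divergent cone orbits on products of spaces of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Wu gave upper and lower bounds, linear in the aperture $\epsilon$, for the Hausdorff dimension of the set of essentially singular points of a cone action on a product of spaces of lattices. We prove exact variational formulas for its Hausdorff and packing dimensions. We evaluate the Hausdorff dimension in closed form for two factors of higher rank, and for any number of identical factors when the cone is centred on the diagonal. We also obtain sharp bounds that are uniform in the centre of the cone. If some factor is $\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$, the loss of dimension has order $\sqrt\epsilon$, which corrects the previously stated lower bound.

## 1. Introduction

### 1.1. Setting and previous results

Let $s\ge2$ and $X=\prod_{i=1}^s \mathrm{SL}_{m_i+n_i}(\mathbb R)/\mathrm{SL}_{m_i+n_i}(\mathbb Z)$. Put

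$$g^{(i)}_t=\operatorname{diag}(e^{t/m_i}I_{m_i},e^{-t/n_i}I_{n_i}),\qquad b_i=\frac{m_in_i}{m_i+n_i}.$$

Write $b_{(1)}\le\dots\le b_{(s)}$ for the $b_i$ in increasing order. Call the $i$-th factor *modular* if $m_i=n_i=1$. Then $b_i=1/2$; for every other factor $b_i\ge2/3$.

Fix $\mathbf a\in(0,\infty)^s$ and $\epsilon\in(0,1)$, and set

$$\lambda=\frac{1+\epsilon}{1-\epsilon},\qquad \rho_i=\frac{a_i}{b_i}.$$

The cone $C_{V(\mathbf a,\epsilon)}$ of [GW] is

$$C=\{(g^{(1)}_{a_1\tau_1},\dots,g^{(s)}_{a_s\tau_s}):\ \tau_1,\dots,\tau_s\in[t,\lambda t]\text{ for some }t\ge0\}.$$

A point $x$ is *$C$-singular* if the orbit map $C\to X$, $g\mapsto gx$, is proper. For $1\le k\le s-1$, let $D_k=D^{e,k}(C,X)$ be the set of $C$-singular points none of whose projections to $k$ factors is singular for the projected cone. Put

$$\kappa_k=\dim X-\dim_H D_k,\qquad \kappa_k^P=\dim X-\dim_P D_k .$$

For a ray ($\epsilon=0$), An, Guan, Marnat and Shi [AGMS] proved $\kappa_k=b_{(1)}$, extending a theorem of Cheung [Ch]. For cones, the best previous results known to me are Theorems 1.6 and 1.7 of Guan and Wu [GW], which state

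$$\kappa_1\ge b_{(1)}+\tfrac23\epsilon\, b_{(1)},\qquad\quad \kappa_{s-1}\le b_{(1)}+8\epsilon\sum_{i\ge2}b_{(i)}\quad(\epsilon<1/64). \tag{1}$$

### 1.2. New results

A **schedule** is a sequence $0<t_1<t_2<\cdots$ with labels $i_j\in\{1,\dots,s\}$ such that intervals $I_j=(t_j,\lambda t_{j+1})$ with the same label are disjoint. Let $\mathcal S_k$ be the set of schedules in which at least $k+1$ labels occur infinitely often. Define an interval $E_j$ and a rate $w_j$ as follows.

- If the factor $i_j$ is not modular, then $E_j=\rho_{i_j}I_j$ and $w_j=b_{i_j}$.
- If it is modular, then $E_j$ is the left half of $\rho_{i_j}I_j$ and $w_j=1$.

The **cost** of the schedule is $W(T)=\sum_j w_j\,|E_j\cap[0,T]|$.

**Theorem 1 (exact formula).** For all factors and all $\mathbf a,\epsilon,k$,

$$\kappa_k=\inf_{\mathcal S_k}\ \limsup_{T\to\infty}\frac{W(T)}T,\qquad \kappa^P_k=\inf_{\mathcal S_k}\ \liminf_{T\to\infty}\frac{W(T)}T .$$

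**Theorem 2 (uniform bounds).** For all $\mathbf a,\epsilon,k$,

$$\kappa_k\ge b_{(1)}+\frac{2\epsilon}{1+\epsilon}\,b_{(2)}.$$

If no factor is modular, then also

$$\kappa_k\le b_{(1)}+\frac{4\epsilon}{(1+\epsilon)^2}\,b_{(k+1)}.$$

**Theorem 3 (closed forms).** Suppose no factor is modular.

(a) Let $s=2$. Order the factors so that $\rho=\rho_2/\rho_1\ge1$, and put $\alpha=\lambda\rho$ and $\beta=\rho/\lambda$. Then

$$\kappa_1=b_1+b_2-\max(v_0,v_1),\qquad v_0=\max(b_1,b_2)/\lambda^2 .$$

Here $v_1=\min(b_1/\alpha,\,b_2\beta)$ if $\beta\le1$. If $\beta>1$, then $v_1$ is the largest $v\in[0,\min(b_1,b_2)]$ with

$$\alpha v^2+2\sqrt{\alpha b_1v(b_1-v)(b_2-v)}\le b_1b_2\beta. \tag{2}$$

(b) Let $b_1=\dots=b_s=b$ and $a_1\le\dots\le a_s\le\lambda a_1$, so that $C$ contains the diagonal ray. Then

$$\kappa_k=b\Big(2-\frac1{\lambda\gamma_k}\Big),\qquad \gamma_k=\min_{1\le p\le s-k}\ \max_{p\le i<p+k}\frac{a_{i+1}}{a_i}.$$

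(c) For all $s,\mathbf a,\epsilon,k$,

$$\kappa_k^P=\min\Big(b_{(1)},\ \lambda\,\frac{\min_i a_i}{\max_i\rho_i}\Big).$$

Both bounds in Theorem 2 are strictly stronger than (1). By Theorem 3(b), both are attained for identical nonmodular factors: the first at $\mathbf a=(1,\dots,1)$, and the second for $k=s-1$ at $\mathbf a=(1,\dots,1,\lambda)$. In particular, unlike for rays, the dimension depends on $\mathbf a$ and on $k$.

**Theorem 4 (modular factors).** Put

$$c_*(\epsilon)=\begin{cases}(1-\epsilon)\big(\tfrac12+\epsilon+\sqrt{\epsilon+\epsilon^2}\big),&\epsilon\le1/3,\\[2pt] 4\epsilon/(1+\epsilon),&\epsilon\ge1/3.\end{cases}$$

(a) If all factors are modular, then $\dim_HD_k\le3s-c_*(\epsilon)$ for all $\mathbf a$ and $k$. Equality holds when $a_1=\dots=a_s$.

(b) Fix the factors, $\mathbf a$ and $k$. As $\epsilon\to0$,

$$\kappa_k=\begin{cases}\frac12+\sqrt\epsilon+O(\epsilon)&\text{if at least two factors are modular},\\[2pt] \frac12+2\sqrt{b_{(2)}\epsilon}+O(\epsilon)&\text{if exactly one factor is modular}.\end{cases}$$

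Thus, when a factor is modular, the second inequality in (1) is false for small $\epsilon$, and [GW, Problem 1.8] has a negative answer. The step that fails is [GW, Lemma 4.10]. For $m=n=1$, the third admissibility condition in [GW, Definition 4.8] forces one of the two prescribed heights to vanish.

Outside the cases listed, I do not evaluate the infima of Theorem 1 in closed form.

**Credit for methods.** The rescaling of time by $b_i$ and the product covering come from [AGMS]. The extraction of a chain of intervals in §3, and Lemma 9, refine the proof of [GW, Lemma 3.5]. The main new steps are the exact cost of a modular excursion, a construction that controls all factors at the same scale instead of adding their dimensions, and the solution of the extremal problems.

## 2. Preliminaries

### 2.1. Schedules

We use three elementary facts.

**(S1)** If $j<j'$ have the same label, then $j'\ge j+2$ and $t_{j'}\ge\lambda t_{j+1}$. By pigeonhole, $t_{j+s}\ge\lambda t_j$. Hence moving every endpoint $x$ of every $E_j$ by $o(x)$ changes $W(T)$ by $o(T)$.

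**(S2)** A modular interval $\rho_{i_j}I_j=(S,S')$ contributes $\min\{(T-S)_+,(S'-S)/2\}$ to $W(T)$. So, for either kind of factor, shrinking $I_j$ does not increase its contribution, and that contribution is at least $b_{i_j}|\rho_{i_j}I_j\cap[0,T]|$.

**(S3)** If $\limsup W(T)/T<c$, then after discarding an initial segment of the schedule we have $W(T)\le cT$ for all $T>0$.

Call a schedule *rapid* if $t_{j+1}/t_j\to\infty$. Every label sequence with $i_{j+1}\ne i_j$ belongs to a rapid schedule, for example with $t_j=\lambda^{j^2}$.

### 2.2. Reduction to matrices

When discussing one factor we drop the index $i$, write $Y$ for the space of unimodular lattices in $\mathbb R^{m+n}$, and use supremum norms. Put

$$h_T=g_{bT},\qquad u_\theta=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},\qquad x_\theta=u_\theta\mathbb Z^{m+n},\qquad \Delta(y)=-\log\min_{0\ne v\in y}\|v\| .$$

Then $h_Tu_\xi h_{-T}=u_{e^T\xi}$. The function $\Delta$ is nonnegative and proper, and it changes by $O(1)$ under bounded group elements. Let

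$$J_R(\theta)=\{T>0:\Delta(h_Tx_\theta)>R\}.$$

Let $G^-$ be the block lower triangular subgroup. For $p$ in a compact subset of $G^-$, the elements $h_Tph_{-T}$ with $T\ge0$ are bounded. They are uniformly close to the identity if $p$ is.

The map $(p,\theta)\mapsto px_\theta$ is a surjective local diffeomorphism, and singularity of any projection does not depend on the $G^-$-coordinates [AGMS, §2]. So $\kappa_k$ and $\kappa_k^P$ are the codimensions of

$$\mathbf D_k=\{\Theta=(\theta_i):(x_{\theta_i})_i\in D_k\}\subset\mathbb R^d,\qquad d=\sum_i m_in_i .$$

This set is $\mathbb Z^d$-periodic.

The parameters $\tau_i\in[t,\lambda t]$ in the definition of $C$ vary independently. This gives the following.

**Window criterion.** The projection of $(x_{\theta_i})_i$ to a set $\mathcal I$ of factors is singular if and only if, for every $R$, every window $[t,\lambda t]$ with $t$ large lies in one of the sets $\rho_i^{-1}J_R(\theta_i)$, $i\in\mathcal I$.

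### 2.3. Cited results

**(A) Covering** ([KKLM, Theorem 1.5], in the continuous-time form [AGMS, Corollary 3.7]). For each large $\tau$ there is $R$ such that, for all $l\in\mathbb N$ and $\delta\in[0,1)$, the set of $\theta\in[0,1]^{mn}$ with $|J_R(\theta)\cap[0,l\tau]|\ge\delta l\tau$ is covered by $O(\tau^{3l}e^{(mn-\delta b)l\tau})$ balls of radius $e^{-l\tau}$.

**(B) Bounded orbits** [Sch]. The set of $\theta$ with $\sup_{T\ge0}\Delta(h_Tx_\theta)<\infty$ has Hausdorff dimension $mn$.

**(C) Slow divergence** [DFSU]. If $(m,n)\ne(1,1)$, the set of $\theta$ with $\Delta(h_Tx_\theta)\to\infty$ and $\Delta(h_Tx_\theta)=O(\sqrt T)$ has Hausdorff dimension at least $mn-b$.

This is a special case of the variational principle of [DFSU]: the matrices whose logarithmic successive minima stay within bounded distance of a given template form a set of dimension at least the template's lower average contraction rate. Use the standard template with height $\log l$ at time $l^2$, for large $l$. It is admissible because $(m,n)\ne(1,1)$. On $[l^2,(l+1)^2]$ its first coordinate lies between $-O(l)$ and $-\log l$, and its average contraction rate is $mn-b-O(\log l/l)$. These facts from [DFSU] are restated in [GW, Theorem 4.5, Definition 4.8, Lemma 4.9].

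**(D) Mixing** ([KM1, §2.4]; [KM2, §2 and Proposition 3.5]). There are $\gamma>0$ and a Sobolev norm $\|\cdot\|_*$ such that, for $f,\psi\in C_c^\infty(Y)$ and $T\ge0$,

$$\int f\cdot(\psi\circ h_T)=\int f\int\psi+O(e^{-\gamma T}\|f\|_*\|\psi\|_*).$$

The injectivity radius at $y$ is at least $e^{-O(1+\Delta(y))}$.

## 3. Theorem 1: upper bounds for the dimensions

For a nonmodular factor put $W_R(\theta,T)=b\,|J_R(\theta)\cap[0,T]|$.

For a modular factor, let $\theta$ be irrational and $R\ge1$. A unimodular planar lattice has no two independent vectors of norm less than $e^{-1}$. Hence the components of $J_R(\theta)$ are the nonempty intervals $(S,S')$ with

$$S=2R+2\log q,\qquad S'=-2R-2\log|q\theta-p|,$$

where $p/q$ is a reduced fraction. The midpoint $M$ of such a component satisfies $|\theta-p/q|=e^{-M}$. Let $W_R(\theta,T)$ be the total length in $[0,T]$ of the left halves of the components.

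**Lemma 5.** Let $\eta>0$. For all large $R$, the set $\{\theta\in[0,1]^{mn}:W_R(\theta,T)\ge w\}$ is covered by $O(e^{(mn+2\eta)T-w})$ balls of radius $e^{-T}$, uniformly in $T\ge0$ and $w\in\mathbb R$.

*Proof.* Apply (A) with $3\log\tau\le\eta\tau$, and round $T$ down to a multiple of $\tau$. For all large $R$,

$$\{\theta\in[0,1]^{mn}: b|J_R(\theta)\cap[0,T]|\ge w\}\ \text{ is covered by }O(e^{(mn+\eta)T-w})\text{ balls of radius }e^{-T}. \tag{3}$$

This settles the nonmodular case. In the modular case it covers those $\theta$ with $T\notin J_R(\theta)$.

Suppose instead that $T$ lies in a component $(S,S')$. Fix the integers $\sigma=\lfloor S\rfloor$ and $\sigma'=\lfloor\min(T,M)\rfloor$; there are at most $(T+1)^2$ choices. Then

$$\tfrac12|J_R(\theta)\cap[0,\sigma]|\ge w-(\sigma'-\sigma)-2 .$$

By (3), $\theta$ lies in one of $O(e^{\sigma'+\eta T-w})$ balls of radius $e^{-\sigma}$.

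Also $q^2\le e^\sigma$ and $|\theta-p/q|\le e^{-\sigma'}\le e^{-\sigma}$. Fractions with $q^2\le e^\sigma$ are $e^{-\sigma}$-separated, so each ball allows $O(1)$ fractions. The $e^{-\sigma'}$-neighbourhood of a fraction is covered by $O(e^{T-\sigma'})$ balls of radius $e^{-T}$. Multiplying these counts proves the lemma. ∎

**Lemma 6.** Let $\Theta\in\mathbf D_k$. For all large $R$ there is a schedule in $\mathcal S_k$ with $W(T)\le\sum_iW_R(\theta_i,T)$ for all $T$.

*Proof.* Put $J_i=\rho_i^{-1}J_R(\theta_i)$. By the window criterion, every sufficiently late window lies in some $J_i$. For large $R$, no $k$ of the sets $J_i$ suffice for this. In particular, all their components are bounded, and the modular coordinates of $\Theta$ are irrational.

Choose $t_1$ large. Given $t_j$, choose $i_j$ and a component $U_j$ of $J_{i_j}$ containing $[t_j,\lambda t_j]$. Let $\lambda t_{j+1}$ be the right endpoint of $U_j$. Then $t_{j+1}>t_j$ and $I_j\subset U_j$.

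The $U_j$ have distinct right endpoints, so those with the same label are disjoint. We therefore have a schedule, and $t_j\to\infty$ by (S1). Every window starting in $[t_j,t_{j+1})$ lies in $U_j$, so at least $k+1$ labels occur infinitely often. The cost inequality follows from (S2). ∎

Put $F_R(T)=\{\Theta\in[0,1]^d:\sum_iW_R(\theta_i,T)\ge cT\}$. Fix the integer parts of the $s$ summands and apply Lemma 5. For large $R$, this covers $F_R(T)$ by $O(T^se^{(d+2s\eta-c)T})$ balls of radius $e^{-T}$.

Suppose $c$ is smaller than the first infimum in Theorem 1. Costs are Lipschitz in $T$, so by Lemma 6 each point of $\mathbf D_k\cap[0,1]^d$ lies in $F_R(T)$ for some large integer $R$ and infinitely many integers $T$. Summing over these covers gives $\dim_H\mathbf D_k\le d+2s\eta-c$.

Suppose $c$ is smaller than the second infimum. Then each such point lies in one of countably many sets $\bigcap_{T\ge T_0}F_R(T)$. Each of these has upper box dimension at most $d+2s\eta-c$, so the same bound holds for $\dim_P\mathbf D_k$.

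Letting $\eta\to0$ proves "$\ge$" in both formulas of Theorem 1.

## 4. Theorem 1: lower bounds for the dimensions

Fix a small $\eta>0$. In §§4.1–4.2 we work in one factor.

### 4.1. Blocks

A *block* is a time interval of length $L\ge1$, of type *free* or *cusp*. For $0\le\tau\le L$ define its charge by

- $\phi(\tau)=0$ for a free block;
- $\phi(\tau)=b\tau$ for a nonmodular cusp block;
- $\phi(\tau)=\min(\tau,L/2)$ for a modular cusp block.

**Lemma 7.** There are a constant $A$ and a nondecreasing function $\omega\to\infty$ with the following property. Every block admits a finitely supported probability measure $\nu$ on $[0,2]^{mn}$ such that, for $0\le\tau\le L$ and $\zeta\in\operatorname{supp}\nu$:

1. Sets of diameter at most $32e^{-\tau}$ have measure at most $Ae^{-(mn-\eta)\tau+\phi(\tau)}$.
2. For a free block, $\Delta(h_\tau x_\zeta)\le A$.
3. For a cusp block, $\Delta(h_\tau x_\zeta)\ge\omega(\min(\tau,L-\tau))$ and $\Delta(h_Lx_\zeta)\le A\sqrt L$.

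*Proof.* The sets in (B) and (C) are Borel and periodic. Frostman's lemma gives measures on their intersections with $[0,1]^{mn}$, of exponents $mn-\eta$ and $mn-b-\eta$. By Egorov's theorem and inner regularity, we may restrict to compact sets of positive measure on which the bounds and the divergence in (B) and (C) are uniform. After normalizing, this handles free blocks and nonmodular cusp blocks.

For a modular cusp block use normalized Lebesgue measure on $[e^{-L/2},2e^{-L/2}]$. Property 1 is immediate. The primitive vector $(e^{\tau/2}\zeta,e^{-\tau/2})$ of $h_\tau x_\zeta$ has norm at most $2e^{-\min(\tau,L-\tau)/2}$. At $\tau=L$ its norm lies in $[1,2]$, so every lattice vector independent of it has norm at least $1/4$. This gives property 3.

Finally, partition the support into finitely many pieces of diameter at most $e^{-L}$, and move the mass of each piece to one of its points. This changes only the constant $A$. ∎

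### 4.2. Gluing

**Lemma 8.** Let $[S_l,S_l']$ be blocks with charges $\phi_l$ and with $(S_{l+1}-S_l')/\sqrt{S_l'}\to\infty$. After discarding finitely many blocks, there is a compactly supported probability measure $\mu$ on $\mathbb R^{mn}$ with the following properties.

1. For $\theta\in\operatorname{supp}\mu$, we have $\Delta(h_Tx_\theta)=O(1)$ on free blocks, and $\Delta(h_Tx_\theta)\ge\omega(\min(T-S_l,S_l'-T))-O(1)$ on cusp blocks.
2. With $\tau_l=|[S_l,S_l']\cap[0,T]|$, uniformly in $z$,
$$\log\mu(B(z,e^{-T}))\le\sum_l\big(\phi_l(\tau_l)-(mn-\eta)\tau_l\big)+o(T).$$

*Proof.* **A chart.** For $g$ in a small neighbourhood $\Omega$ of the identity and $\zeta\in[0,2]^{mn}$, write $u_\zeta g^{-1}=p^{-1}u_{\Xi_g(\zeta)}$ with $p\in G^-$. If $\Omega$ is small, then $p$ is bounded and $\Xi_g$ is $C^1$-close to the identity map. So $\Xi_g$ is $2$-bi-Lipschitz and $\|\Xi_g\|\le3$. Since $u_{\Xi_g(\zeta)}g=pu_\zeta$,

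$$\Delta(h_\tau u_{\Xi_g(\zeta)}g\mathbb Z^{m+n})=\Delta(h_\tau x_\zeta)+O(1)\qquad(\tau\ge0). \tag{4}$$

**Reaching the chart.** We claim that there is $A'$ such that, for every $y\in Y$ and $T\ge A'(1+\Delta(y))$,

$$h_Tu_\xi y\in\Omega\mathbb Z^{m+n}\quad\text{for some }\xi\text{ with }\|\xi\|\le1. \tag{5}$$

This is Margulis's thickening argument. Fix a nonzero smooth $\psi\ge0$ with compact support in the open set $\Omega\mathbb Z^{m+n}$. Choose an identity neighbourhood $\Omega'$ whose elements have the form $pu_\xi$, where $\|\xi\|\le1$, $p\in G^-$, and $h_Tp^{-1}h_{-T}\operatorname{supp}\psi\subset\Omega\mathbb Z^{m+n}$ for all $T\ge0$.

By the injectivity radius bound, there is a smooth $f\ge0$ of integral $1$, supported in $\Omega'y$, with $\|f\|_*\le e^{O(1+\Delta(y))}$. For $T\ge A'(1+\Delta(y))$ with $A'$ large, (D) gives $\int f\cdot(\psi\circ h_T)>0$. Thus $h_Tpu_\xi y\in\operatorname{supp}\psi$ for some $pu_\xi\in\Omega'$, which proves (5).

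**Construction.** Choose independent random points $\zeta_l$ with the laws given by Lemma 7. Start with $\theta_0=0$ and $S_0'=0$. Given $\theta_{l-1}$, use (5) to choose $\xi_l$ with $\|\xi_l\|\le1$ and $g\in\Omega$, depending only on $\zeta_1,\dots,\zeta_{l-1}$, such that

$$h_{S_l-S'_{l-1}}u_{\xi_l}h_{S'_{l-1}}x_{\theta_{l-1}}=g\mathbb Z^{m+n}.$$

Put

$$\theta_l=\theta_{l-1}+e^{-S_{l-1}'}\xi_l+e^{-S_l}\,\Xi_g(\zeta_l).$$

By (4), $\Delta(h_{S_l+\tau}x_{\theta_l})=\Delta(h_\tau x_{\zeta_l})+O(1)$, with a constant independent of $l$. In particular $\Delta(h_{S_l'}x_{\theta_l})=O(\sqrt{S_l'})$. Once finitely many blocks have been discarded, the gaps are long enough for (5) to apply at every step.

The limit $\theta=\lim\theta_l$ satisfies $\|\theta-\theta_l\|\le7e^{-S_l'}$. Hence $\Delta(h_Tx_\theta)=\Delta(h_Tx_{\theta_l})+O(1)$ for $T\le S_l'$. Let $\mu$ be the law of $\theta$. The set of possible limits is compact, so property 1 follows.

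If $\theta\in B(z,e^{-T})$ and $S_l\le T$, then $\|\theta_l-z\|\le8e^{-S_l-\tau_l}$. Given $\zeta_1,\dots,\zeta_{l-1}$, this confines $\zeta_l$ to a set of diameter at most $32e^{-\tau_l}$. Multiply the resulting conditional probabilities using Lemma 7. Only $o(T)$ blocks start before $T$, so the constants contribute $e^{o(T)}$. This proves property 2. ∎

### 4.3. Realizing a schedule

Take a schedule in $\mathcal S_k$ and replace $t_j$ by $e^{-1/j}t_j$. This is again a schedule, and by (S1) its cost has changed by $o(T)$. Since $j=O(\log t_j)$, for large $j$ we now have

$$t_{j+1}-t_j\gg\frac{t_{j+1}}{\log^2t_{j+1}},\qquad t_{j'}-\lambda t_{j+1}\gg\frac{t_{j'}}{\log^2t_{j'}}\quad(j'>j,\ i_{j'}=i_j). \tag{6}$$

Put $r_j=t_j^{2/3}$. Suppose the label $i$ occurs infinitely often. For large consecutive occurrences $j<j'$, give the $i$-th factor

- the cusp block $\rho_i\,[t_j-r_j,\ \lambda t_{j+1}+r_{j+1}]$;
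- the free block $\rho_i\,[\lambda t_{j+1}+2r_{j+1},\ t_{j'}-2r_{j'}]$.

By (6) these are blocks, and their gaps satisfy the hypothesis of Lemma 8. Let $\mu_i$ be the resulting measure. If $i$ occurs only finitely often, let $\mu_i$ be a Frostman measure of exponent $m_in_i-\eta$ on a compact set of uniformly bounded orbits. Put $\mu=\prod_i\mu_i$.

We check that $\operatorname{supp}\mu\subset\mathbf D_k$.

*Singularity.* For $t\in[t_j,t_{j+1}]$, the interval $\rho_{i_j}[t,\lambda t]$ lies in a cusp block, at distance at least $\rho_{i_j}r_j\to\infty$ from its ends. The window criterion applies.

*Essentiality.* Let $t=(t_j+t_{j+1})/2$ with $j$ large. By (6),

$$t<t_{j+1}-2r_{j+1},\qquad \lambda t>\lambda t_j+2r_j .$$

So $[t,\lambda t]$ is contained in none of the intervals $(t_l-2r_l,\lambda t_{l+1}+2r_{l+1})$ with $l\ne j$. For a label $i$ occurring infinitely often, those with $i_l=i$, multiplied by $\rho_i$, are the components of the complement of the free blocks, apart from an initial segment.

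Hence every factor $i\ne i_j$ visits a fixed compact set during $\rho_i[t,\lambda t]$. Any set of $k$ factors omits a label that occurs infinitely often, so its projection is not singular.

By (S1), the gaps between blocks occupy $o(T)$ of $[0,T]$, and the total charge up to time $T$ is $W(T)+o(T)$. Therefore

$$\log\mu(B(z,e^{-T}))\le-(d-s\eta)T+W(T)+o(T).$$

The lower local dimension of $\mu$ is thus everywhere at least $d-s\eta-\limsup W(T)/T$. Its upper local dimension is at least $d-s\eta-\liminf W(T)/T$. These bound $\dim_H\mathbf D_k$ and $\dim_P\mathbf D_k$ from below, respectively. Letting $\eta\to0$ completes the proof of Theorem 1. ∎

## 5. Proofs of Theorems 2, 3(b) and 3(c)

**Lemma 9.** Let $t_j\uparrow\infty$ and $A,\Lambda>1$. Let $U_j\subset[t_j/A,At_{j+1}]$ be open intervals whose endpoints have ratio at least $\Lambda t_{j+1}/t_j$. Then

$$\limsup_{T\to\infty}\frac1T\sum_j|U_j\cap[0,T]|\ge2-\frac1\Lambda .$$

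*Proof.* Suppose not. After discarding initial terms, there is $h\in(0,1-1/\Lambda)$ such that the sum is at most $(1+h)T$ for all $T$.

Keep only $U_1,\dots,U_l$. Let $N(u)$ be the number of them containing $e^u$, and put

$$F(u)=e^{-u}\sum_{j\le l}|U_j\cap[0,e^u]|-1 .$$

Then $-1\le F\le h$, and $F'=N-1-F$ almost everywhere. On $K=[\log(t_1/A),\log(At_{l+1})]$,

$$\int_K(N-1)\ge l\log\Lambda-2\log A .$$

We bound the same integral from above by splitting $K$ into three parts.

- Where $F<0$, we have $N-1\le F'$. This part contributes at most $\int_K(\min(F,0))'\le1$.
- Where $F\ge0$ and $N\le1$, the contribution is nonpositive.
- Where $F\ge0$ and $N\ge2$, we have $N-1\le F'/(1-F)$. The set $\{N\ge2\}$ has at most $l$ components, and $F$ increases on each. Each component contributes at most $-\log(1-h)$.

Letting $l\to\infty$ gives $\log\Lambda\le-\log(1-h)$, a contradiction. ∎

**Proof of Theorem 2.** Order the factors so that $b_i=b_{(i)}$. If a point lies in exactly $N$ of the intervals $\rho_{i_j}I_j$, their labels are distinct. Their weights $b_{i_j}$ therefore sum to at least $b_1+(N-1)b_2$, and this also holds for $N=0$. By (S2) and Lemma 9 with $\Lambda=\lambda$,

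$$\kappa_k\ge b_1+(1-\lambda^{-1})b_2=b_1+\frac{2\epsilon}{1+\epsilon}b_2 .$$

For the other bound, use the label $1$ at odd $j$, with $t_{j+1}/t_j\to\infty$ along odd $j$. At even $j$, cycle through the labels $2,\dots,k+1$ and put $t_{j+1}=\lambda t_j$. After discarding initial terms, this is a schedule in $\mathcal S_k$.

The label $1$ costs at most $b_1T$. The other intervals have endpoint ratio $\lambda^2$, and the ratios of their successive positions tend to infinity. They cost at most $b_{k+1}(1-\lambda^{-2})T+o(T)$. Finally, $1-\lambda^{-2}=4\epsilon/(1+\epsilon)^2$. ∎

**Proof of Theorem 3(b).** Put $O_j=(\rho_{i_{j+1}}t_{j+1},\ \lambda\rho_{i_j}t_{j+1})$. By hypothesis its left endpoint is at most its right endpoint. Telescoping the indicator functions of the $E_j$ gives

$$W(T)=bT+b\sum_j|O_j\cap[0,T]|+O(1).$$

Evaluating at the right endpoints of the $O_j$, we get

$$\limsup_{T\to\infty}\frac{W(T)}T\ge\limsup_{j\to\infty}\ b\Big(2-\frac{a_{i_{j+1}}}{\lambda a_{i_j}}\Big),$$

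with equality for rapid schedules.

For a schedule in $\mathcal S_k$, let $p$ be the least label occurring infinitely often. Some label at least $p+k$ also occurs infinitely often. Choose $i\in[p,p+k)$ with $a_{i+1}/a_i\ge\gamma_k$. Infinitely often $i_j>i\ge i_{j+1}$, and then $a_{i_j}/a_{i_{j+1}}\ge\gamma_k$. This gives the lower bound for $\kappa_k$.

For equality, take $p$ attaining $\gamma_k$ and a rapid schedule that repeats the labels $p+k,p+k-1,\dots,p$. ∎

**Proof of Theorem 3(c).** Put $\rho_*=\max_i\rho_i$, $t=T/\rho_*$ and $\lambda_i=\min(\lambda,\rho_*/\rho_i)\ge1$. If $t_j<t$ and $i_j=i$, the $j$-th term of $W(T)$ is

$$a_i\,|I_j\cap[0,T/\rho_i]|\ge a_i\lambda_i\big(\min(t_{j+1},t)-t_j\big).$$

Summing gives $\liminf W(T)/T\ge\min_i a_i\lambda_i/\rho_*=\min_i\min(b_i,\lambda a_i/\rho_*)$.

Conversely, take a rapid schedule in which every ordered pair of distinct labels occurs infinitely often as $(i_j,i_{j+1})$. If $i_j=i$, then $W(T)/T=b_i+o(1)$ at $T=\sqrt{t_jt_{j+1}}$. If moreover $\rho_i<\rho_{i_{j+1}}=\rho_*$, then $W(T)/T\le\lambda a_i/\rho_*+o(1)$ at $T=\rho_*t_{j+1}$. If $\rho_i=\rho_*$, then $\lambda a_i/\rho_*>b_i$, so nothing more is needed. ∎

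## 6. Two factors: proof of Theorem 3(a)

The labels alternate, and we may start with the label $1$. Write the intervals $E$ with label $1$ as $(x_j,y_j)$. Those with label $2$ are then $(\beta y_j,\alpha x_{j+1})$. Since $\alpha/\beta=\lambda^2$, schedules correspond exactly to positive sequences with

$$\lambda^2x_j\le y_j\le x_{j+1}.$$

Let $A_1(T)$ and $A_2(T)$ be the lengths in $[0,T]$ of $\bigcup_j[y_j,x_{j+1}]$ and $\bigcup_j[\alpha x_j,\beta y_j]$, respectively. Put $\Phi=b_1A_1+b_2A_2$ and $\bar b=\max(b_1,b_2)$. Then $W(T)=(b_1+b_2)T-\Phi(T)+O(1)$. We must prove

$$\sup\ \liminf_{T\to\infty}\Phi(T)/T=\max(v_0,v_1).$$

Let $x_{j+1}/x_j\to\infty$. The choices $y_j=\lambda^2x_j$ and $y_j=x_{j+1}$ give the values $b_1/\lambda^2$ and $b_2/\lambda^2$. So $v_0$ is attained.

### 6.1. The case $\beta\le1$

Here $x_j<\alpha x_j\le\beta y_j\le y_j\le x_{j+1}$. On the four intervals between these points, $\Phi$ has slopes $0,b_2,0,b_1$. In particular $\Phi(T)\le\bar bT$.

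If $y_j/x_j\to\infty$ and $x_{j+1}/y_j\to\infty$, then $\liminf\Phi(T)/T=\min(b_1/\alpha,b_2\beta)=v_1$.

Conversely, suppose $\Phi(T)\ge vT$ for large $T$, with $v>v_1$. If $v\alpha>b_1$, then

$$\bar b\beta y_j\ge\Phi(\beta y_j)=\Phi(\alpha x_{j+1})-b_1(x_{j+1}-y_j)\ge v\alpha y_j .$$

If $v>b_2\beta$, then

$$\bar bx_j\ge\Phi(x_j)=\Phi(y_j)-b_2(\beta y_j-\alpha x_j)\ge v\alpha x_j/\beta .$$

In both cases $v\le v_0$.

### 6.2. The case $\beta>1$

Fix $v>v_0$, that is, $v\alpha>\bar b\beta$. Define

$$q(z)=z+\frac v{b_1}(\alpha-z),\qquad P(z)=v\,(zq(z)-\alpha)-b_2(\beta z-\alpha).$$

The affine function $q$ exceeds $\beta$ at $0$ and at $\alpha$, hence on $[0,\alpha]$. We have the identities

$$P(z)=vz\,(q(z)-\beta)+(v-b_2)(\beta z-\alpha), \tag{7}$$

$$P(z)=v\Big(1-\frac v{b_1}\Big)z^2-\Big(b_2\beta-\frac{\alpha v^2}{b_1}\Big)z+(b_2-v)\alpha. \tag{8}$$

**Step 1: if $v_1>v_0$, then $v_1$ is attained.** Take $v=v_1$. By (2), $v^2\le v_0\min(b_1,b_2)$, so $v<\min(b_1,b_2)$. By (2) and (8), $P$ has a positive root $z$.

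By (7), $P>0$ on $(0,\lambda^2]$. For $z'\ge\alpha$ we have $q(z')\ge\alpha$, so

$$P(z')\ge z'(v\alpha-b_2\beta)+(b_2-v)\alpha>0 .$$

Hence $\lambda^2<z<\alpha$, and $q=q(z)$ satisfies $\max(z,\beta)<q<\alpha$.

Take $x_j=q^j$ and $y_j=zq^j$. Then

$$y_j<x_{j+1}<\alpha x_j<\beta y_j<y_{j+1},$$

and $\Phi$ has slopes $b_1,0,b_2,0$ between these points. So $\Phi$ is concave on $[y_j,\alpha x_j]$ and on $[\alpha x_j,y_{j+1}]$. Its average slope is $v$ on the first interval by the definition of $q$, and on the second because $P(z)=0$. Thus $\Phi(T)\ge vT-O(1)$.

**Step 2: if $v>v_0$ and $\Phi(T)\ge vT$ for large $T$, then $v\le v_1$.** Put

$$M_j=b_1A_1(x_j)+b_2A_2(\alpha x_j),\qquad r_j=M_j/x_j .$$

We have $M_1=0$ and

$$M_{j+1}-M_j=b_1(x_{j+1}-y_j)+b_2(\beta y_j-\alpha x_j)\le\max(b_1,b_2\beta)(x_{j+1}-x_j).$$

Therefore

$$r_j\le\max(b_1,b_2\beta)<v\alpha. \tag{9}$$

Fix a large $j$. For $x_j\le T\le\alpha x_j$,

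$$vT\le\Phi(T)\le M_j+b_1(A_1(T)-A_1(x_j)). \tag{10}$$

Taking $T=\alpha x_j$ and using (9) shows that $y_j<\alpha x_j$. Let $l\ge j$ be maximal with $y_l<\alpha x_j$, and put $j'=l+1$. Define

$$G=A_1(x_{j'})-A_1(x_j),\qquad G_0=A_1(y_l)-A_1(x_j),\qquad \Sigma=\sum_{j<i\le l}x_i,$$

$$Z=y_l-G_0-(\lambda^2-1)\Sigma .$$

Since $G_0=\Sigma-\sum_{j\le i<l}y_i$, we have $G_0\le\Sigma$ and

$$\beta Z-\alpha x_j=\sum_{i=j}^l(\beta y_i-\alpha x_i)\ge0 .$$

Consequently

$$M_{j'}=M_j+b_1G+b_2(\beta Z-\alpha x_j),\qquad x_{j'}=y_l+G-G_0\ge Z+G. \tag{11}$$

By the maximality of $l$, we have $A_1(\alpha x_j)\le A_1(x_{j'})$. So (10) at $T=\alpha x_j$ gives

$$G\ge(v\alpha x_j-M_j)/b_1. \tag{12}$$

Since $b_1/v<\lambda^2$, (10) at $T=y_l$ gives $y_l\le M_j/v+\lambda^2G_0$. As $G_0\le\Sigma$, we obtain

$$\lambda^2x_j\le Z\le M_j/v. \tag{13}$$

By (13) and (9), $b_1<v\lambda^2\le r_j\le b_2\beta$ for all large $j$. By (11),

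$$0=M_{j'}-r_{j'}x_{j'}\le M_j-b_2\alpha x_j-(r_{j'}-b_1)G+(b_2\beta-r_{j'})Z .$$

Insert (12) and (13) and divide by $x_j$. This gives $Q(r_j,r_{j'})\ge0$, where

$$Q(r,r')=r-b_2\alpha-\frac{(r'-b_1)(v\alpha-r)}{b_1}+\frac{(b_2\beta-r')\,r}v .$$

For $r'\in[v\lambda^2,b_2\beta]$, the function $Q$ is increasing in $r$. Let $r^*$ be the upper limit of $r_j$ along the sequence $j,j',j'',\dots$. Passing to a subsequence on which the second argument tends to $r^*$, we get $Q(r^*,r^*)\ge0$.

Direct substitution shows $Q(vz,vz)=-P(z)$. So $P(z)\le0$ for $z=r^*/v\in[\lambda^2,\alpha)$. By (7), this forces $v<b_2$. Then

$$P(0)>0,\qquad P(\alpha)=\alpha(v\alpha-b_2\beta+b_2-v)>0 .$$

Thus $P$ is strictly convex, which means $v<b_1$, and $P$ has a positive root. By (8), the existence of such a root is exactly inequality (2). Hence $v\le v_1$. ∎

## 7. Modular factors: proof of Theorem 4

For $1/2\le c\le1$ put

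$$\Psi(c)=\frac{(\sqrt2-\sqrt{1-c})^2}{c}.$$

Differentiation shows that $\Psi$ increases strictly from $1$ to $2$, and that

$$\log\Psi(\tfrac12+\delta)=2\delta^2+O(\delta^3). \tag{14}$$

For $\epsilon\le1/3$, squaring verifies that

$$\sqrt{2\lambda c_*}=1+\epsilon+\sqrt{\epsilon+\epsilon^2},\qquad \sqrt{2(1-c_*)}=1-\epsilon-\sqrt{\epsilon+\epsilon^2}.$$

These numbers sum to $2$, so $\Psi(c_*)=\lambda$. For $\epsilon\ge1/3$, that is $\lambda\ge2$, we have $c_*=2-2/\lambda$.

### 7.1. Constructions

For $1<\sigma\le q$, the set $\bigcup_j(q^j,\sigma q^j)$ has upper density

$$\Big(1-\frac1\sigma\Big)\frac q{q-1}. \tag{15}$$

**All factors modular, all $a_i$ equal.** After a dilation, $\rho_i=1$. Cycle through all labels.

If $\lambda\ge2$, take a rapid schedule. Then $E_j=(t_j,(\lambda/2+o(1))t_{j+1})$, so $\limsup W(T)/T=2-2/\lambda=c_*$.

If $\lambda<2$, put $\zeta=\sqrt{2(1-c_*)}\in(0,1)$ and $q=(2-\zeta^2)/(\zeta(2-\zeta))$. Then

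$$\lambda=\frac{(2-\zeta)^2}{2-\zeta^2}\le2-\zeta\le\frac1\zeta=\frac{1+\lambda q}2\le q .$$

So $t_j=q^j$ is a schedule with disjoint intervals $E_j=(q^j,q^j/\zeta)$. By (15), $\limsup W(T)/T=1-\zeta^2/2=c_*$.

**Factors $1$ and $2$ modular, $\epsilon$ small.** Choose $q=e^u$ with $u=2\sqrt\epsilon+O(\epsilon)$ and $\rho_2/\rho_1\in q^{2\mathbb Z}$. If $\rho_1\ne\rho_2$, this is done by taking $u=|\log(\rho_2/\rho_1)|/(2N)$, where $N$ is the integer nearest to $|\log(\rho_2/\rho_1)|/(4\sqrt\epsilon)$.

Let $t_j=q^j$ and alternate the labels $1$ and $2$. Up to finitely many terms, the $E_j$ are a rearrangement of the disjoint intervals $\rho_1q^j\,(1,(1+\lambda q)/2)$. By (15),

$$\limsup\frac{W(T)}T=\frac{q(\lambda q-1)}{(q-1)(\lambda q+1)}=\frac12+\frac u4+\frac\epsilon u+O(\epsilon)=\frac12+\sqrt\epsilon+O(\epsilon).$$

**Only factor $1$ modular, $\epsilon$ small.** Let $b=b_2=b_{(2)}$, $u=4\sqrt{b\epsilon}$ and $q=e^u$. Take $t_{2j}=q^j$ with label $1$, and $t_{2j+1}=q^{j+1}/\lambda$ with label $2$. Applying (15) to each label,

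$$\limsup\frac{W(T)}T\le\frac q{q+1}+b(1-\lambda^{-2})\frac q{q-1}=\frac12+\frac u4+\frac{4b\epsilon}u+O(\epsilon)=\frac12+2\sqrt{b\epsilon}+O(\epsilon).$$

**Adding the remaining labels.** In the last two constructions, choose a sequence of indices $j$ whose gaps are large and tend to infinity. At each of them insert a point $t'\in(t_j,t_{j+1})$ with $t'\le\lambda t_j$. Keep the old label on $(t',\lambda t_{j+1})$. Give $(t_j,\lambda t')$ a new label, cycling through $3,\dots,s$.

The result lies in $\mathcal S_{s-1}$. The old intervals have only shrunk, and the new ones have endpoint ratio at most $\lambda^2$. By (S2) and sparseness, $\limsup W(T)/T$ increases by $O(\epsilon)$.

By Theorem 1, these constructions give all the upper bounds for $\kappa_k$ in Theorem 4.

### 7.2. Optimality

Suppose all factors are modular and $\lambda>2$. The endpoints of $E_j$ have ratio at least $(\lambda/2)t_{j+1}/t_j$. Lemma 9 with $\Lambda=\lambda/2$ gives $\kappa_k\ge2-2/\lambda=c_*$.

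For the remaining cases, let $\max(\kappa_k,1/2)<c<1$. By Theorem 1 and (S3), some schedule satisfies $W(T)\le cT$ for all $T$. Put $q_j=t_{j+1}/t_j$ and, for large $j$,

$$e_j=w_j\int_{E_j}\frac{dT}{W(T)}-\log q_j .$$

Since $W'=\sum_jw_j\mathbf 1_{E_j}$ almost everywhere, the first terms, summed over $j_0\le j\le l$, are at most

$$\log W\big(\lambda t_{l+1}\max_i\rho_i\big)+O(1)\le\log t_{l+1}+O(1).$$

The second terms telescope. Therefore

$$\text{the partial sums of }\textstyle\sum_j e_j\text{ are bounded above.} \tag{16}$$

Suppose $i_j$ is modular, and write $E_j=(S,M)$. On $E_j$,

$$0<W(T)\le W(M)-(M-T)\le T-(1-c)M .$$

With $z=2M/S=1+\lambda q_j$, this gives

$$\int_{E_j}\frac{dT}{W(T)}\ge\log\frac{cz}{2-(1-c)z}.$$

By the inequality of arithmetic and geometric means,

$$\frac{(z-1)(2-(1-c)z)}{cz}=\frac{3-c-(1-c)z-2/z}{c}\le\Psi(c).$$

Hence

$$e_j\ge\log\lambda-\log\Psi(c)\qquad(i_j\text{ modular}). \tag{17}$$

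For the other labels, $W(T)\le cT$ gives

$$e_j\ge\frac{b_{i_j}}c\log\lambda+\Big(\frac{b_{i_j}}c-1\Big)\log q_j\qquad(i_j\text{ not modular}). \tag{18}$$

If all factors are modular and $\lambda\le2$, then (16) and (17) force $\Psi(c)\ge\lambda$, that is, $c\ge c_*$. So $\kappa_k\ge c_*$, which completes part (a).

For arbitrary factors and $c\le2/3$, the right side of (18) is at least $\log\lambda$. The same argument then gives $\kappa_k\ge c_*=\frac12+\sqrt\epsilon+O(\epsilon)$ for small $\epsilon$. This completes the first case of part (b).

Finally, suppose exactly one factor is modular. Let $b=b_{(2)}$ and $c\le2/3$. By (16) and (18), the modular label occurs infinitely often. If $j<j'$ are consecutive occurrences, then (S1) gives $j'\ge j+2$ and $\sum_{j<l<j'}\log q_l\ge\log\lambda$. By (17) and (18),

$$\sum_{j\le l<j'}e_l\ge\frac{2b}c\log\lambda-\log\Psi(c).$$

So (16) forces $\log\Psi(c)\ge(2b/c)\log\lambda$.

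We already know that $\kappa_k=\frac12+\delta$ with $0<\delta=O(\sqrt\epsilon)$. Let $c\downarrow\kappa_k$ and use (14). This gives $2\delta^2\ge8b\epsilon-O(\epsilon^{3/2})$, so $\delta\ge2\sqrt{b\epsilon}-O(\epsilon)$. The proof of Theorem 4 is complete. ∎
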